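\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{indentfirst}
\usepackage{txfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\Lrp}{L^{rp(\cdot)}}
\newcommand{\Ap}{\mathcal{A}_{p(\cdot),\infty}}
\newcommand{\MAp}{\mathscr{A}_{p(\cdot),\infty}}

\begin{document}

\title{\bf\Large A Short Proof of the Characterization of\\
Variable Muckenhoupt $A_\infty$ Weights
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
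Primary 46E30; Secondary 42B25, 42B35. \endgraf
{\it Key words and phrases}. $A_\infty$ weight, log-H\"older exponent,
Jensen's inequality, reverse H\"older's inequality, matrix weight.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:}\quad
Let $p(\cdot)$ be a globally log-H\"older continuous exponent with $p_->0$.
Yang, Yuan, and Zeng proved that a weight $w$ belongs to $\Ap$ if and only if
$w^{p(\cdot)}\in A_\infty$. In this article, we derive both implications at once
from a single elementary lemma. On any cube, $w$ determines two probability
densities, and each of the two conditions says that the logarithm of one of them
is bounded in mean. The lemma shows that the two logarithms differ in mean by a
bounded amount. The proof needs nothing about variable Lebesgue spaces
beyond the definition of the norm, and it gives power bounds between the two weight
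constants. As applications, we recover the reverse H\"older's inequality for scalar
and matrix weights, with a range of exponents that is polynomially rather than
exponentially small in the weight constant, and its converse for scalar weights.}
\end{minipage}
\end{center}

\vspace{0.2cm}

\tableofcontents

\section{Introduction}

All weights and cubes in this article live on $\Rn$.

The classes $A_p$ go back to Muckenhoupt \cite{m72}. Their union $A_\infty$ can be
described by the reverse H\"older's inequality (Coifman and Fefferman \cite{cf74})
or by the reverse Jensen's inequality (Hru\v{s}\v{c}ev \cite{h84}).
Analogues of $A_p$ for variable exponents were developed by Diening and H\"ast\"o
\cite{dh08} and by Cruz-Uribe et al.\ \cite{cdh11,cfn12}. For these
$\mathcal{A}_{p(\cdot)}$ weights, Cruz-Uribe and Penrod \cite{cp26} obtained a
quantitative reverse H\"older's inequality in the norm of $\Lp$.
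Recently, Yang et al.\ \cite{yyz26} introduced the variable analogue of $A_\infty$,
which we recall together with the classical class. Here a \emph{scalar weight} is a
measurable function with values in $(0,\infty)$ almost everywhere; the notation for
exponents is explained in Section \ref{sec scalar}.

\begin{definition}
\begin{itemize}
\item[(i)] The class $A_\infty$ consists of the locally integrable scalar weights
$\WW$ for which
$$[\WW]_{A_\infty}:=\sup_Q\fint_Q\WW(x)\,dx\,
\exp\left(\fint_Q\log\frac1{\WW(x)}\,dx\right)<\infty.$$
\item[(ii)] For $p(\cdot)\in\mathcal{P}_0\cap LH$, the class $\Ap$ consists of the
scalar weights $w$ for which $\|w\one_Q\|_{\Lp}$ is finite on every cube $Q$ and
$$[w]_{\Ap}:=\sup_Q\frac{\|w\one_Q\|_{\Lp}}{\|\one_Q\|_{\Lp}}
\exp\left(\fint_Q\log\frac1{w(x)}\,dx\right)<\infty.$$
\end{itemize}
\end{definition}

The main theorem of \cite{yyz26}, namely \cite[Theorem 2.14]{yyz26}, states that
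$w\in\Ap$ if and only if $\WW:=w^{p(\cdot)}\in A_\infty$. Its two implications are
proved there by different arguments. The necessity follows the scheme of
\cite{cfn12,cp26}. It combines the classical reverse H\"older's inequality for $w$,
a weighted Diening condition that is checked for four positions of a cube, and a
comparison of norms and modulars on subsets in three ranges. The sufficiency rests on
a further case analysis for $\|w\one_Q\|_{\Lp}$ and on a BMO estimate.
Exponents with $p_-<1$ are then reached by convexification.

We give one argument for both implications and all exponents. On a cube $Q$, we can
normalize $\WW$ in two natural ways:
\begin{align}\label{eq fg}
f_Q(x):=|Q|\left[\frac{w(x)}{\|w\one_Q\|_{\Lp}}\right]^{p(x)}
\quad\text{and}\quad
g_Q(x):=|Q|\,\frac{\WW(x)}{\WW(Q)}.
\end{align}
Both functions have mean $1$ over $Q$. The condition $w\in\Ap$ turns out to say that
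$\fint_Q|\log f_Q|$ is bounded, while $\WW\in A_\infty$ says that
$\fint_Q|\log g_Q|$ is bounded. Either bound implies a doubling property by Jensen's
inequality, and doubling alone implies that $\fint_Q|\log f_Q-\log g_Q|$ is bounded
(Lemma \ref{lem key}). The theorem then follows from the triangle inequality.
This proof does not distinguish cubes by size or position, and it does not use any
reverse H\"older's inequality, duality, or convexification.

The argument also bounds $[\WW]_{A_\infty}$ by a power of $[w]_{\Ap}$, once $w$ is
normalized. Hence the classical reverse H\"older's inequality can be applied directly
to $\WW$. This replaces the Calder\'on--Zygmund argument of \cite[Lemma 2.49]{yyz26}
and removes the exponential factor from the range of exponents in
\cite[Theorems 2.47 and 3.15]{yyz26}.

Several ingredients have predecessors. Playing the polynomial growth of a weight
against the log-H\"older condition is an idea from \cite{dh08} and
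\cite[Lemma 3.3]{cfn12}. For $\WW\in A_\infty$, the consequence \eqref{eq norm} of
our lemma is \cite[Corollary 3.7]{dh08}, with constants tracked in
\cite[Lemma 2.33]{yyz26}; for $w\equiv1$, see \cite[Section 4.5]{dhhr11}.
Normalizing $w$ on a fixed cube comes from \cite{cp26,yyz26}. Controlling the mean of
$|\log h|$ through the positive part of $\log h$ is the classical way to see that
logarithms of $A_\infty$ weights lie in BMO, and Lerner \cite[Section 2]{l26}
uses this device for unweighted variable exponents. Our contribution is the
symmetric reduction to the pair \eqref{eq fg} and the direct comparison of this pair.
None of the results just mentioned is assumed.

The article is arranged as follows.
In Subsection \ref{sec equiv}, we prove the characterization of $\Ap$
(see Theorem \ref{thm main}); this proof is self-contained.
In Subsection \ref{sec RH}, we deduce the reverse H\"older's inequality and its
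converse (see Theorems \ref{thm RH} and \ref{thm converse}) from their classical
counterparts. Section \ref{sec matrix} passes to matrix weights
(see Theorem \ref{thm matrix}).

We close with some notation. Cubes have edges parallel to the axes, $l(Q)$ is the
edge length of $Q$, and $\lambda Q$ is the concentric cube with edge length
$\lambda l(Q)$. We put $Q_0:=[-e,e]^n$, $\fint_Q:=|Q|^{-1}\int_Q$,
$\WW(E):=\int_E\WW$, $\log_+s:=\max\{\log s,0\}$, and $r':=r/(r-1)$.
The letters $C$, $C_1$, $A$, and $A_1$, and the constants implicit in $\lesssim$ and
$\sim$, are positive and depend only on $n$ and on the parameters $p_-$, $p_+$,
$C_0$, and $C_\infty$ of $p(\cdot)$. They may change between occurrences.

\section{Scalar Weights}\label{sec scalar}

We first fix the class of exponents and record three immediate consequences of the
definition of the norm.

\begin{definition}
For $p:\Rn\to(0,\infty)$, let $p_-$ and $p_+$ be its essential infimum and supremum.
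We write $p(\cdot)\in\mathcal{P}_0\cap LH$ if $p_->0$ and there are constants $C_0$,
$C_\infty$, and $p_\infty$ such that, for any $x,y\in\Rn$ with $0<|x-y|<\frac12$,
\begin{align}\label{eq LH}
|p(x)-p(y)|\le\frac{C_0}{-\log|x-y|}
\quad\text{and}\quad
|p(x)-p_\infty|\le\frac{C_\infty}{\log(e+|x|)}.
\end{align}
For a measurable function $h$, let
$\|h\|_{\Lp}:=\inf\{\lambda>0:\int_{\Rn}|h(x)/\lambda|^{p(x)}\,dx\le1\}$.
For a cube $Q$, let $1/p_Q:=\fint_Q1/p(x)\,dx$.
\end{definition}

Such an exponent is continuous and bounded. Given a scalar weight $w$, we always write
$$\WW:=w^{p(\cdot)}\quad\text{and}\quad N_w(Q):=\|w\one_Q\|_{\Lp}.$$
Since $0<p_-\le p_+<\infty$, all $N_w(Q)$ are finite if and only if
$\WW\in L^1_{\rm loc}$. Suppose that this is the case. Then the logarithmic means in
the two weight constants are well defined in $(-\infty,\infty]$. Moreover,
$\lambda\mapsto\int_Q\lambda^{-p(x)}\WW(x)\,dx$ is continuous and decreases strictly
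from $\infty$ to $0$, so it equals $1$ at $\lambda=N_w(Q)$.
Thus, the functions in \eqref{eq fg} satisfy
\begin{align}\label{eq mean}
\fint_Qf_Q=\fint_Qg_Q=1.
\end{align}
In particular, $\WW(Q)$ lies between $N_w(Q)^{p_-}$ and $N_w(Q)^{p_+}$, that is,
\begin{align}\label{eq theta}
\log\WW(Q)=\theta_Q\log N_w(Q)\quad\text{for some }\theta_Q\in[p_-,p_+].
\end{align}
Finally, for any cubes $R\subset Q$, we have $N_w(R)\le N_w(Q)$, and hence
\eqref{eq mean} on $R$ gives
\begin{align}\label{eq sub}
\frac1{|Q|}\int_Rf_Q\le\left[\frac{N_w(R)}{N_w(Q)}\right]^{p_-},
\quad\text{while}\quad
\frac1{|Q|}\int_Rg_Q=\frac{\WW(R)}{\WW(Q)}.
\end{align}

\subsection{Equivalence of the $\Ap$ and the $A_\infty$ Conditions}\label{sec equiv}

The following is \cite[Theorem 2.14]{yyz26}, supplemented with bounds in both
directions. The second bound is that of \cite[Proposition 2.30]{yyz26}.

\begin{theorem}\label{thm main}
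Let $p(\cdot)\in\mathcal{P}_0\cap LH$ and let $w$ be a scalar weight.
Then $w\in\Ap$ if and only if $\WW\in A_\infty$. In this case,
\begin{align}\label{eq main}
[\WW]_{A_\infty}\le CL_w[w]_{\Ap}^A
\quad\text{and}\quad
[w]_{\Ap}\le C\widetilde{L}_w[\WW]_{A_\infty}^A,
\end{align}
where
$$L_w:=\max\left\{N_w(Q_0),N_w(Q_0)^{-1}\right\}^{p_+-p_-}
\quad\text{and}\quad
\widetilde{L}_w:=\max\left\{\WW(Q_0),\WW(Q_0)^{-1}\right\}^{\frac1{p_-}-\frac1{p_+}}.$$
\end{theorem}

The proof needs one lemma. It concerns the function
$$u_Q(x):=p(x)\log N_w(Q)-\log\WW(Q),\quad\text{for which}\quad g_Q=e^{u_Q}f_Q.$$

\begin{lemma}\label{lem key}
Let $p(\cdot)\in\mathcal{P}_0\cap LH$, $K\in[1,\infty)$, and $w$ be a scalar weight
with $\WW\in L^1_{\rm loc}$. Assume that at least one of the set functions $F=N_w$ and
$F=\WW$ satisfies
\begin{align}\label{eq doubling}
|\log F(Q_0)|\le K\quad\text{and}\quad F(2R)\le e^KF(R)\ \text{ for any cube }R.
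\end{align}
Then, for any cube $Q$ and any $x\in Q$,
\begin{align}\label{eq point}
|u_Q(x)|\lesssim K+T(x),\quad\text{where}\quad
T(x):=\frac{\log_+N_w(Q)}{\log(e+|x|)},
\end{align}
and
\begin{align}\label{eq key}
\fint_Q|u_Q(x)|\,dx\lesssim K.
\end{align}
\end{lemma}

\begin{proof}
Write $l:=l(Q)$ and $N:=N_w(Q)$. Iterating \eqref{eq doubling}, we obtain
$\log F(\lambda R)\le\log F(R)+K\log_2(2\lambda)$ for any cube $R$ and $\lambda\ge1$.
For any $x\in Q$ and $\rho>0$, we apply this to the inclusions
$$Q\subset(e+|x|+l)Q_0,\qquad Q_0\subset\left(e+|x|+l^{-1}\right)^2Q,\qquad
\rho Q_0\subset(e+\rho)Q_0.$$
By \eqref{eq theta}, the resulting bounds hold for both $N_w$ and $\WW$. Thus,
\begin{align}
\log_+N&\lesssim K\log(e+|x|+l),\label{eq g1}\\
\log_+\left(N^{-1}\right)&\lesssim K\log\left(e+|x|+l^{-1}\right),\label{eq g2}\\
\log_+\WW(\rho Q_0)&\lesssim K\log(e+\rho).\label{eq g3}
\end{align}

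We first estimate the oscillation of $u_Q$. Let $x,y\in Q$ with $|x|\le|y|$.
The first condition in \eqref{eq LH}, the boundedness of $p(\cdot)$, and
$|x-y|\le\sqrt n\,l$ give $|p(x)-p(y)|\log(e+l^{-1})\lesssim1$.
The second condition gives $|p(x)-p(y)|\log(e+|x|)\le2C_\infty$.
Adding these, we find that $|p(x)-p(y)|\log(e+|x|+l^{-1})\lesssim1$.
Therefore, by \eqref{eq g2},
$$|u_Q(x)-u_Q(y)|=|p(x)-p(y)|\left[\log_+\left(N^{-1}\right)+\log_+N\right]
\lesssim K+T(x).$$
By symmetry, for any $x,y\in Q$,
\begin{align}\label{eq osc}
|u_Q(x)-u_Q(y)|\lesssim K+T(x)+T(y).
\end{align}

Next, we select good reference points $y$. By \eqref{eq mean} and continuity, there is
$\rho>0$ such that
$$\frac1{|Q|}\int_{Q\cap\rho Q_0}(f_Q+g_Q)=\frac12.$$
Let $G:=Q\setminus\rho Q_0$. Then both $\int_Gf_Q$ and $\int_Gg_Q=\int_Ge^{u_Q}f_Q$
lie in $[\frac12|Q|,|Q|]$. Hence there exist $y_1,y_2\in G$ with
$$u_Q(y_1)\le\log2\quad\text{and}\quad u_Q(y_2)\ge-\log2.$$
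We claim that $T\lesssim K$ on $G$. If $N\le1$, then $T=0$. If $N>1$, then
$f_Q+g_Q\le2|Q|N^{-p_-}\WW$ by \eqref{eq theta}, so the choice of $\rho$ yields
$N^{p_-}\le4\WW(\rho Q_0)$. Now \eqref{eq g3} gives $\log N\lesssim K\log(e+\rho)$,
and the claim follows because $|y|\ge\rho$ for $y\in G$.
Taking $y=y_1$ in \eqref{eq osc} bounds $u_Q(x)$ from above, and taking $y=y_2$
bounds it from below. This proves \eqref{eq point}.

Finally, let $x_1$ be the first coordinate of $x\in Q$. From \eqref{eq g1} and
$\log(1+s)\le\sqrt s$ for $s\ge0$, we get
$$T(x)\lesssim K\left[1+\log\left(1+\frac l{|x|}\right)\right]
\le K\left(1+\sqrt{\frac l{|x_1|}}\right).$$
The mean of $\sqrt{l/|x_1|}$ over $Q$ is at most $\int_{-1/2}^{1/2}|s|^{-1/2}\,ds$.
So \eqref{eq key} follows from \eqref{eq point}, and Lemma \ref{lem key} is proved.
\end{proof}

Since $\fint_Qu_Q/p=\log N_w(Q)-p_Q^{-1}\log\WW(Q)$, the hypotheses of
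Lemma \ref{lem key} also imply
\begin{align}\label{eq norm}
\left|\log N_w(Q)-\frac1{p_Q}\log\WW(Q)\right|\lesssim K.
\end{align}
The weight $w\equiv1$ satisfies them with $F(Q)=|Q|$ and $K=n\log(2e)$. Hence
\begin{align}\label{eq one}
N_1(Q)=\|\one_Q\|_{\Lp}\sim|Q|^{\frac1{p_Q}}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm main}]
Each of the two conditions includes $\WW\in L^1_{\rm loc}$, so we may assume this. Let
$$\alpha:=\sup_Q\fint_Q|\log f_Q|\quad\text{and}\quad\beta:=\sup_Q\fint_Q|\log g_Q|.$$
Directly from \eqref{eq fg},
\begin{align*}
\fint_Q\frac1p\log\frac1{f_Q}
&=\log\left[\frac{N_w(Q)}{|Q|^{1/p_Q}}\exp\left(\fint_Q\log\frac1w\right)\right],\\
\fint_Q\log\frac1{g_Q}
&=\log\left[\fint_Q\WW\,\exp\left(\fint_Q\log\frac1\WW\right)\right].
\end{align*}
We have $|\log s|-2s\le\log\frac1s\le|\log s|$ for any $s>0$.
Together with \eqref{eq mean} and \eqref{eq one}, this shows that
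\begin{align}\label{eq ab}
\frac\alpha{p_+}-C\le\log[w]_{\Ap}\le\frac\alpha{p_-}+C
\quad\text{and}\quad
\beta-2\le\log[\WW]_{A_\infty}\le\beta,
\end{align}
where infinite values are allowed.

For $h\in\{f_Q,g_Q\}$ and any $E\subset Q$ of positive measure, Jensen's inequality
on $E$ gives
\begin{align}\label{eq Jensen}
\frac1{|Q|}\int_Eh\ge\frac{|E|}{|Q|}\exp\left(-\frac{|Q|}{|E|}\fint_Q|\log h|\right).
\end{align}
Taking $Q=2R$ and $E=R$ and using \eqref{eq sub}, we obtain, for any cube $R$,
\begin{align}\label{eq two doubling}
N_w(2R)^{p_-}\le2^ne^{2^n\alpha}N_w(R)^{p_-}
\quad\text{and}\quad
\WW(2R)\le2^ne^{2^n\beta}\,\WW(R).
\end{align}

Suppose now that $N_w(Q_0)=1$, which by \eqref{eq theta} is the same as $\WW(Q_0)=1$.
If $\gamma:=\min\{\alpha,\beta\}$ is finite, then \eqref{eq two doubling} shows that
Lemma \ref{lem key} applies with $K\sim1+\gamma$. Since $\log g_Q-\log f_Q=u_Q$,
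the triangle inequality and \eqref{eq key} yield
$$\max\{\alpha,\beta\}\lesssim1+\min\{\alpha,\beta\}.$$
By \eqref{eq ab}, this is the theorem in the case $L_w=\widetilde{L}_w=1$.

For general $w$, observe that multiplying a weight by a function with values in
$[c_1,c_2]\subset(0,\infty)$ changes either weight constant by a factor of at most
$c_2/c_1$. Apply the normalized case first to $v:=w/N_w(Q_0)$, for which
$[v]_{\Ap}=[w]_{\Ap}$ and $[\WW]_{A_\infty}\le L_w[v^{p(\cdot)}]_{A_\infty}$.
Then apply it to $v:=[\WW/\WW(Q_0)]^{1/p(\cdot)}$, for which
$[v^{p(\cdot)}]_{A_\infty}=[\WW]_{A_\infty}$ and
$[w]_{\Ap}\le\widetilde{L}_w[v]_{\Ap}$.
This gives the two bounds in \eqref{eq main}, and with them the two implications of
Theorem \ref{thm main}.
\end{proof}

\begin{remark}
Let $E\subset Q$ with $|E|\ge\frac12|Q|$. Then \eqref{eq Jensen} gives
$\WW(Q)\le2e^{2\beta}\WW(E)$. Applying this to $w/N_w(Q_0)$, we obtain
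$\WW(Q)\le CL_w[w]_{\Ap}^A\WW(E)$, which contains the estimate of
\cite[Proposition 2.15]{yyz26}. The factor $\widetilde{L}_w$ in \eqref{eq main} cannot
be omitted; see \cite[Remark 2.31]{yyz26}.
\end{remark}

\subsection{The Reverse H\"older's Inequality and Its Converse}\label{sec RH}

The next result improves \cite[Theorem 2.47]{yyz26}, where the denominator in $r_w$
carries an additional factor of the form $2^{C[w]_{\Ap}}$.

\begin{theorem}\label{thm RH}
Let $p(\cdot)\in\mathcal{P}_0\cap LH$ and $w\in\Ap$. Then, for any cube $Q$ and any
$r\in(1,r_w]$ with $r_w:=1+1/(C_1[w]_{\Ap}^{A_1})$,
\begin{align}\label{eq RH}
\frac{\|w\one_Q\|_{\Lrp}}{\|\one_Q\|_{\Lrp}}
\le B\,\frac{\|w\one_Q\|_{\Lp}}{\|\one_Q\|_{\Lp}},
\end{align}
where $B=C[w]_{\Ap}^A$.
\end{theorem}

We use two classical facts, which involve no variable exponent. The first is
\cite[Theorem 2.3]{hp13}. It is stated there for the Fujii--Wilson constant, which is
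at most a dimensional multiple of $[\WW]_{A_\infty}$ by \cite[Section 2]{hp13}.
The second is part of \cite[Theorem 7.3.3]{g14}.

\begin{lemma}\label{lem classical}
Let $\WW$ be a locally integrable scalar weight.
\begin{itemize}
\item[{\rm(i)}] There is $\tau_n\ge1$, depending only on $n$, such that, if
$\WW\in A_\infty$ and $1<r\le1+1/(\tau_n[\WW]_{A_\infty})$, then
$(\fint_Q\WW^r)^{1/r}\le2\fint_Q\WW$ for any cube $Q$.
\item[{\rm(ii)}] If $\sup_Q(\fint_Q\WW^r)^{1/r}/\fint_Q\WW<\infty$ for some $r>1$,
then $\WW\in A_\infty$.
\end{itemize}
\end{lemma}

The link with \eqref{eq RH} is as follows. By the definition of the norm,
$\|w\one_Q\|_{\Lrp}=N_{w^r}(Q)^{1/r}$. Therefore, if $r>1$ and both $w$ and $w^r$
satisfy the hypotheses of Lemma \ref{lem key}, then \eqref{eq norm} and \eqref{eq one}
give
\begin{align}\label{eq link}
\left|\log\frac{\|w\one_Q\|_{\Lrp}/\|\one_Q\|_{\Lrp}}{\|w\one_Q\|_{\Lp}/\|\one_Q\|_{\Lp}}
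-\frac1{p_Q}\log\frac{(\fint_Q\WW^r)^{1/r}}{\fint_Q\WW}\right|\lesssim K.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm RH}]
Neither \eqref{eq RH} nor $[w]_{\Ap}$ changes when $w$ is multiplied by a constant, so
let $N_w(Q_0)=\WW(Q_0)=1$. By Theorem \ref{thm main},
$1\le[\WW]_{A_\infty}\le C[w]_{\Ap}^A$. Thus, for suitable $C_1$ and $A_1$,
Lemma \ref{lem classical}(i) applies to any $r\in(1,r_w]$, and $r\le2$.
That lemma gives $[\WW^r]_{A_\infty}\le4[\WW]_{A_\infty}^2$ and, together with
H\"older's inequality, $\WW^r(Q_0)\sim1$. By \eqref{eq ab} and \eqref{eq two doubling}
for $w$ and $w^r$, both $\WW$ and $\WW^r$ satisfy \eqref{eq doubling} with
$K\sim1+\log[\WW]_{A_\infty}$. Now \eqref{eq link} yields \eqref{eq RH} with the
constant $2^{1/p_-}e^{CK}\lesssim[w]_{\Ap}^A$, as required.
\end{proof}

The same comparison gives the converse, which is the remaining half of
\cite[Theorem 2.50]{yyz26}. We state explicitly that the norms are finite, since
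otherwise \eqref{eq RH} could read $\infty\le\infty$ on every cube.

\begin{theorem}\label{thm converse}
Let $p(\cdot)\in\mathcal{P}_0\cap LH$ and let $w$ be a scalar weight with
$N_w(Q)<\infty$ for any cube $Q$. If there exist $r,B\in(1,\infty)$ such that
\eqref{eq RH} holds for any cube $Q$, then $w\in\Ap$.
\end{theorem}

\begin{proof}
The hypothesis reads $N_{w^r}(Q)^{1/r}N_1(Q)^{1/r'}\le BN_w(Q)$; in particular,
$\WW^r\in L^1_{\rm loc}$. Fix $Q$ and, for $v\in\{1,w,w^r\}$, consider the probability
measure $\mu_v(E):=\int_E[v(x)/N_v(Q)]^{p(x)}\,dx$ on $Q$.
By the classical H\"older's inequality, for any measurable $E\subset Q$,
\begin{align}\label{eq mu}
\mu_w(E)\le B^{p_+}\mu_{w^r}(E)^{\frac1r}\mu_1(E)^{\frac1{r'}}.
\end{align}

We estimate $\mu_1$ by a familiar dichotomy (compare \cite[Lemma 3.26]{cf13}).
Let $t>n/p_-$ and $x\in Q$. If $N_1(Q)\le(e+|x|)^t$, then \eqref{eq point} for the
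weight $1$ gives $N_1(Q)^{-p(x)}\le e^{C(1+t)}/|Q|$. Otherwise,
$N_1(Q)^{-p(x)}\le(e+|x|)^{-tp_-}$. Hence, for any $\lambda\in(0,1)$,
$$\mu_1(Q\setminus\lambda Q)\le e^{C(1+t)}(1-\lambda^n)
+\int_{\Rn}\frac{dx}{(e+|x|)^{tp_-}}.$$
Choosing first $t$ large and then $\lambda$ close to $1$, independently of $Q$, we make
the right-hand side at most $(2B^{p_+})^{-r'}$. Then \eqref{eq mu} with
$E=Q\setminus\lambda Q$ gives $\mu_w(\lambda Q)\ge\frac12$, and \eqref{eq mu} with
$E=\lambda Q$ gives $\mu_{w^r}(\lambda Q)\ge(2B^{p_+})^{-r}$.

By \eqref{eq sub}, the ratios $N_v(Q)/N_v(\lambda Q)$ for $v\in\{w,w^r\}$ are therefore
bounded uniformly in $Q$. Iterating this finitely many times, we see that $N_w$ and
$N_{w^r}$ satisfy \eqref{eq doubling} for some finite $K$. From \eqref{eq link} and
\eqref{eq RH}, we infer that $\sup_Q(\fint_Q\WW^r)^{1/r}/\fint_Q\WW<\infty$.
Lemma \ref{lem classical}(ii) and Theorem \ref{thm main} now show that $w\in\Ap$.
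\end{proof}

\section{Matrix Weights}\label{sec matrix}

A \emph{matrix weight} is a function $W$ from $\Rn$ to the complex $m\times m$ matrices
that has locally integrable entries and is positive definite almost everywhere.
Following \cite{yyz26}, we write $W\in\MAp$ if
$$[W]_{\MAp}:=\sup_Q\exp\left(\fint_Q\log
\frac{\|\,\|W(\cdot)W^{-1}(y)\|\one_Q\|_{\Lp}}{\|\one_Q\|_{\Lp}}\,dy\right)<\infty,$$
where the inner norm is the operator norm. The improved range in Theorem \ref{thm RH}
carries over to \cite[Theorem 3.15]{yyz26}.

\begin{theorem}\label{thm matrix}
Let $p(\cdot)\in\mathcal{P}_0\cap LH$ and $W\in\MAp$. Then, for any $m\times m$ matrix
$M$, any cube $Q$, and any $r$ with $1<r\le1+1/(C_1[W]_{\MAp}^{A_1})$,
$$\frac{\|\,\|W(\cdot)M\|\one_Q\|_{\Lrp}}{\|\one_Q\|_{\Lrp}}
\le C[W]_{\MAp}^A\frac{\|\,\|W(\cdot)M\|\one_Q\|_{\Lp}}{\|\one_Q\|_{\Lp}}.$$
\end{theorem}

\begin{proof}
The reduction to scalar weights is the one in \cite[Lemmas 3.16 and 3.18]{yyz26}.
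We may assume that $M\ne0$, so that $w:=\|W(\cdot)M\|$ is a scalar weight.
Since $w(x)\le\|W(x)W^{-1}(y)\|\,w(y)$, we have, for almost every $y\in Q$,
$$\frac{N_w(Q)}{w(y)}\le\left\|\,\left\|W(\cdot)W^{-1}(y)\right\|\one_Q\right\|_{\Lp}.$$
The right-hand side is finite for almost every $y$, and hence $N_w(Q)<\infty$.
Dividing by $\|\one_Q\|_{\Lp}$, taking logarithms, and averaging over $y\in Q$, we obtain
$[w]_{\Ap}\le[W]_{\MAp}$. It remains to apply Theorem \ref{thm RH} to $w$.
\end{proof}

\end{document}
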